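\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\emb}[1]{\underline{#1}}
\newcommand{\denot}[1]{\llbracket#1\rrbracket}
\newcommand{\code}[1]{\langle#1\rangle}
\newcommand{\kw}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\letin}[2]{\kw{let}#1=#2\kw{in}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Cnt}{\operatorname{Cnt}}
\newcommand{\Rand}{\operatorname{Rand}}
\newcommand{\Sol}{\operatorname{Sol}}

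\begin{document}

\title{Full Definability for Higher-Order Probabilistic Programs with Continuous Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend $s$-finite kernels to a model of classical linear logic, and we prove that every element of every simple type is the denotation of a program. The language is PCF with real numbers, sampling and scoring, together with a write-once cell and a sharing operator. Equational and inequational full abstraction follow. Morphisms are random Borel matrices, subject only to the condition that their products involve countable sums. We show that this condition forces a causal structure at all types. We also show that commutation with integrals does not: convex quasi-Borel spaces contain a second-order map that no program computes, and they are not fully abstract.
\end{abstract}

\section{Introduction}

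Since the work of Kozen \cite{kozen}, a first-order probabilistic program has been understood as a kernel, which assigns a measure on outputs to each input. For programs that can sample real numbers and score (that is, reweight) their runs, Staton \cite{staton} made this exact: given all measurable maps as primitives, the definable kernels are precisely the $s$-finite ones. What is the corresponding class of objects at higher types?

With countable data, programs of all types can be represented by matrices. This is how probabilistic coherence spaces \cite{pcoh} and weighted relational models \cite{lmmp} work, and the proof that the former are fully abstract \cite{ept-fa} depends on this representation. With continuous data, the available models include quasi-Borel spaces and domains \cite{qbs,wqbs}, measurable cones \cite{cones} and ordered Banach spaces \cite{dk}. Geoffroy \cite{geoffroy} observed that earlier models contain spurious maps at first order, and excluded them by requiring linear maps to commute with integrals. This led to his convex quasi-Borel spaces (convex QBSs), and then to integrable cones \cite{icones}. None of these models comes with a description of its elements at higher types. Geoffroy asked whether his model is fully abstract, how to remove its remaining non-effective maps, and how to extend it to $s$-finite measures. A continuous counterpart of the full abstraction theorem is still listed as an open problem in \cite{crubille}. Kernels themselves carry an exponential \cite{hamano}, but that construction does not provide function spaces. There are also game models \cite{pw,paquet,ov}, in which the order of events is part of the data.

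Commutation with integrals turns out to be too weak at second order. We will exhibit a map of convex QBSs that calls an entire function twice and returns all of its Taylor coefficients. It commutes with integrals in each call, but there is no order in which the calls could be made.

The contribution of this paper is an analogue of Staton's theorem at all simple types. We return to matrices, now indexed by standard Borel spaces. Their products involve uncountable sums, and we keep those matrices for which only countably many terms are ever non-zero. A morphism is a random matrix of this kind, up to equality of expectations against tests. We prove that, at every simple type, the following classes coincide:
\begin{itemize}
\item the elements of this model;
\item the countable sums of \emph{causal networks}, which are finite systems of assignments between real variables that cannot deadlock (Theorem~\ref{thm:structure});
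\item the denotations of programs of statistical PCF extended with two operators, $\kw{once}$ and $\kw{share}$ (Theorem~\ref{thm:main}).
\end{itemize}
Hence the model is fully abstract for this language. The language is also maximal: a Borel matrix either is definable, or yields the counting measure on $\R$ when passed to a definable one (Corollary~\ref{cor:dichotomy}). Three instances of $\kw{share}$ suffice (Corollary~\ref{cor:three}), and it cannot be omitted (Proposition~\ref{prop:needed}).

On a countable index set, a matrix is the sum of its entries, so a program can guess an entry and then check it. A real number cannot be guessed. It must be computed from what is already known, and we have to extract an order of computation from a definition that mentions none. We do so with a Borel sunflower lemma. The closest precedents are deterministic: Ehrhard found sequential algorithms behind strongly stable functions \cite{ehr-seq}, and Plotkin \cite{plotkin} and Longley \cite{longley} obtained definability by adding constants to PCF.

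After the descriptive set theory, we build the model and introduce the language. We then prove the representation by networks, the definability theorem, and the existence of a universal type. Finally, we explain how programs are run, and we return to convex QBSs.

Note that our results concern programs with scoring and with all Borel maps as primitives, as in \cite{staton}. We do not characterise the programs without scoring, and we do not claim full abstraction without the two added operators. Elements are determined by their linear tests, as in convex QBSs. Since weights may be infinite, however, an element of a function type need not be determined by its values on arguments. This already happens in the weighted relational model.

\section{Preliminaries on analytic sets}

Our reference is \cite{kechris}. The analytic subsets of standard Borel spaces include the Borel sets. They are closed under countable unions and intersections, finite products, and images and preimages by Borel maps. We need two classical theorems.

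\begin{fact}[Lusin--Novikov {\cite[18.10, 35.13]{kechris}}]\label{fact:ln}
Let $Z,Y$ be non-empty standard Borel spaces. An analytic subset of $Z\times Y$ with countable sections over $Z$ is covered by countably many graphs of Borel maps $Z\to Y$. Consequently, if $h:Z\times Y\to[0,\infty]$ is Borel and each $h(z,-)$ has countable support, then $z\mapsto\sum_y h(z,y)$ is Borel.
\end{fact}

\begin{fact}[Mycielski {\cite[19.1]{kechris}}]\label{fact:myc}
Let $F$ be a non-empty Polish space without isolated points, and let $Q\subseteq F^2$ be meagre. Then $F$ contains a Cantor set in which no two distinct points are related by $Q$.
\end{fact}

The next three lemmas are Borel versions of the sunflower method of finite combinatorics \cite{furedi}. Related extensions of the Lusin--Novikov theorem appear in \cite{drm}. We prove the forms that we need.

\begin{lemma}\label{lem:cover}
Let $T$ be an analytic subset of a standard Borel space $Z$, and let $p_1,\ldots,p_m$ ($m\geq1$) be Borel maps from $Z$ to standard Borel spaces. Either $T$ is covered by countably many fibres of the $p_i$, or it contains an uncountable Borel set on which every $p_i$ is injective.
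\end{lemma}
\begin{proof}
Assume that $T$ is not so covered. Choose Polish topologies that make the $p_i$ continuous, and a continuous map $\varphi$ from a Polish space onto $T$. Remove from its domain all the open sets whose image is covered by countably many fibres. Their union has the same property, so a non-empty closed set $F$ remains. No $p_i\varphi$ is constant on a non-empty relatively open subset of $F$. Therefore $F$ has no isolated point, and the closed relations $p_i\varphi(f)=p_i\varphi(f')$ are nowhere dense in $F^2$. Take the image under $\varphi$ of a Cantor set given by Fact~\ref{fact:myc}.
\end{proof}

\begin{definition}
Let $V$ be a finite set and $K\subsetneq V$. A \emph{sunflower} with \emph{kernel} $K$ is an uncountable Borel subset of $\R^V$ on which each coordinate in $K$ is constant and each other coordinate is injective.

We write $x_K$ for the restriction of $x$ to $K$. A \emph{core} of a set $T\subseteq\R^V$ is either the common value of $x_K$ on a sunflower with kernel $K$ contained in $T$, or a point of $T$. Its \emph{size} is $|K|$ in the first case and $|V|$ in the second.
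\end{definition}

\begin{lemma}\label{lem:cores}
Let $k\leq|V|$. An analytic set $T\subseteq\R^V$ with no core of size less than $k$ has only countably many cores of size $k$. In particular, every uncountable analytic subset of $\R^V$ contains a sunflower.
\end{lemma}
\begin{proof}
Call $j$-flat a set $\{x;\ x_K=y\}$ with $|K|=j$. By induction on $j\leq k$, $T$ is covered by countably many $j$-flats: for the inductive step, apply Lemma~\ref{lem:cover} within each flat to the remaining coordinates. If $k=|V|$, we are done. Otherwise, a sunflower in $T$ with a kernel of size $k$ has two points in one of the $k$-flats of the cover. These points agree only on the kernel, so the core is the one that defines this flat.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $V\neq\emptyset$, let $Z$ be standard Borel, and let $E\subseteq Z\times\R^V$ be Borel. Assume that no section $E_z$ contains a sunflower with empty kernel. Then $E$ has a countable Borel partition such that each part satisfies an equation $x_v=g(z)$, with $v\in V$ and $g$ Borel.
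\end{lemma}
\begin{proof}
We define Borel sets $E=E^1\supseteq\ldots\supseteq E^{|V|+1}$ such that no section of $E^k$ has a core of size less than $k$. Given $E^k$ and $K\subseteq V$ of size $k$, let $H_K$ be the set of all $(z,y)\in Z\times\R^K$ such that $y$ is a core of $E^k_z$.

The set $H_K$ is analytic. This is clear if $K=V$. Otherwise, give $E^k$ a Polish topology that makes the projections continuous. Uncountable Borel sets contain Cantor sets, so $(z,y)\in H_K$ if and only if there is a continuous map $2^\N\to E^k$ whose components in $Z$ and $\R^K$ are constantly $z$ and $y$, and whose other components are injective. These conditions are Borel in $z$, $y$ and the map.

By Lemma~\ref{lem:cores} and Fact~\ref{fact:ln}, $H_K$ is covered by the graphs of countably many Borel maps $g:Z\to\R^K$. We obtain $E^{k+1}$ by removing, for all such $K$ and $g$, the points with $x_K=g(z)$. In the end $E^{|V|+1}$ is empty, and each removed set satisfies an equation of the required form.
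\end{proof}

\section{Countability spaces}

We begin with a model without continuous sampling. Its definition follows that of Ehrhard's finiteness spaces \cite{finiteness}, with countable sets in the role of finite ones.

\begin{definition}
For a family $\F$ of analytic subsets of a standard Borel space, let $\F^\bot$ be the family of all analytic sets $b$ such that $a\cap b$ is countable for all $a\in\F$.

A \emph{countability space} $X$ consists of a standard Borel space $|X|$, its \emph{web}, and a family $\F(X)=\F(X)^{\bot\bot}$, whose members are called \emph{small}. Its dual is $X^\bot=(|X|,\F(X)^\bot)$. The small sets of $X^\bot$ are called \emph{cosmall} in $X$.

A \emph{vector} of $X$ is a Borel map $|X|\to[0,\infty]$ with small support. A \emph{test} on $X$ is a vector of $X^\bot$. We pair a vector $x$ with a test $y$ by $x\cdot y=\sum_\alpha x(\alpha)y(\alpha)$.
\end{definition}

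Small sets are closed under analytic subsets and countable unions. A set is both small and cosmall if and only if it is countable. We write $\delta_\alpha$ for the indicator function of $\{\alpha\}$.

\begin{definition}[Data types]
For a standard Borel space $D$, the space $\emb D$ has web $D$, and its small sets are the countable ones. All analytic sets are cosmall in $\emb D$.
\end{definition}

\begin{definition}[Connectives]
We write $\M_n(a)$ and $\M(a)$ for the sets of multisets of size $n$, and of finite size, over $a$.
\begin{itemize}
\item $X\otimes Y$ has web $|X|\times|Y|$. Its small sets are the analytic subsets of products of small sets. We let $X\multimap Y=(X\otimes Y^\bot)^\bot$.
\item The web of a countable sum $\bigoplus_iX_i$ is the disjoint union of the webs. A set is small if all its components are.
\item $X^{(n)}$ has web $\M_n(|X|)$. Its small sets are the analytic subsets of the sets $\M_n(a)$ with $a$ small. We let ${!X}=\bigoplus_nX^{(n)}$.
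\end{itemize}
\end{definition}

We make $\M_n(|X|)$ standard Borel by listing each multiset in increasing order, for some Borel linear order. The quotient map $q:|X|^n\to\M_n(|X|)$ is Borel and finite-to-one.

\begin{fact}\label{fact:connectives}
These are countability spaces. The map $q$ sends small (respectively, cosmall) sets of $X^{\otimes n}$ to small (respectively, cosmall) sets of $X^{(n)}$.
\end{fact}
\begin{proof}
Let $w\in\F(X\otimes Y)^{\bot\bot}$, and suppose that its first projection meets a cosmall set $b$ uncountably. By Lemma~\ref{lem:cover}, $w$ contains an uncountable Borel set $\sigma$ that projects injectively into $b$. Then $\sigma$ meets each product of small sets countably, so $\sigma\in\F(X\otimes Y)^\bot$, a contradiction. Hence both projections of $w$ are small.

The case of sums is immediate. If $b$ is cosmall in $X^{\otimes n}$ and $a$ is small in $X$, then $q(b)\cap\M_n(a)=q(b\cap a^n)$ is countable. So for $w\in\F(X^{(n)})^{\bot\bot}$, the set $q^{-1}(w)$ meets each such $b$ countably. It is therefore small, and contained in $a^n$ for some small $a$.
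\end{proof}

Let $\Mat$ be the weighted relational model \cite{lmmp}: its objects are sets, and its morphisms are arbitrary matrices with entries in $[0,\infty]$. A \emph{matrix} from $X$ to $Y$ will mean a vector of $X\multimap Y$. Thus its support meets $a\times b$ countably whenever $a$ is small and $b$ is cosmall.

\begin{fact}\label{fact:cnt}
Countability spaces and matrices form a $*$-autonomous category $\Cnt$, with the same operations as $\Mat$. Composition and tensor product preserve jointly Borel families of matrices.
\end{fact}
\begin{proof}
Let $t$ and $s$ be small in $X\multimap Y$ and $Y\multimap Z$, let $a$ be small in $X$, and let $c$ be cosmall in $Z$. The image $ta$ of $a$ under the relation $t$ is small in $Y$, and the preimage of $c$ under $s$ is cosmall, so their intersection $m$ is countable. Then $t\cap(a\times m)$ and $s\cap(m\times c)$ are countable. So there are only countably many paths $(\alpha,\beta,\gamma)$ through $t$ and $s$ from $a$ to $c$. This shows that products of matrices have small support. Taking singletons for $a$ and $c$, Fact~\ref{fact:ln} shows that they are Borel, jointly in any parameters.

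Let $t'$ be small in $X'\multimap Y'$ and $a'$ small in $X'$. A cosmall set of $Y\otimes Y'$ meets $ta\times t'a'$ countably, and each point has countably many preimages in $a\times a'$. So tensor products of matrices are matrices. The identities, the associativity, unit and symmetry maps, currying and duality all come from Borel bijections of webs that preserve and reflect small sets. The equations hold because they hold in $\Mat$.
\end{proof}

\section{Random matrices}

As in quasi-Borel spaces, continuous measures enter through a random seed.

\begin{definition}
A \emph{random vector} of $X$ is a family $(x_\omega)_{\omega\in[0,1]}$ of vectors such that $x_\omega(\alpha)$ is Borel in $(\omega,\alpha)$. We write $x\preceq x'$ if, for all tests $y$,
\[\int_0^1x_\omega\cdot y\ d\omega\ \leq\ \int_0^1x'_\omega\cdot y\ d\omega.\]
An \emph{element} of $X$ is a class of random vectors for the associated equivalence. The category $\Rand$ has countability spaces as objects, and elements of $X\multimap Y$ as morphisms. Composition and tensor product are computed with independent seeds.
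\end{definition}

Every standard probability space is a measure-preserving image of $[0,1]$, so any of them can serve as the space of seeds. A Borel family of random vectors is integrated by making its parameter part of the seed. All morphisms commute with such integrals, by Tonelli's theorem.

\begin{proposition}\label{prop:model}
$\Rand$ is $*$-autonomous, it has countable biproducts, and $!X$ is the free commutative comonoid on $X$. The same holds for $\Cnt$, and the functors $\Cnt\to\Rand$ and $\Cnt\to\Mat$ preserve this structure. Composition, tensor product and promotion are monotone for $\preceq$.
\end{proposition}
\begin{proof}
Fix a matrix $s$. By Fact~\ref{fact:cnt}, each of the operations $t\mapsto s\circ t$, $t\mapsto t\circ s$ and $t\mapsto t\otimes s$ is given by a matrix. Testing its result is therefore the same as applying some test to $t$. By Tonelli's theorem, these operations are monotone also when $s$ is random, so they are defined on classes. In the axioms of $*$-autonomous categories, each morphism variable occurs once on each side, so the axioms carry over from $\Cnt$.

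Countable sums of morphisms are computed pointwise, and composition distributes over them. Hence $\bigoplus$ is a biproduct.

Define $e_n:X^{(n)}\to X^{\otimes n}$ and $e'_n:X^{\otimes n}\to X^{(n)}$ by
\[e_n(q(x),x)=1,\qquad e'_n(x,q(x))=1/|q^{-1}(q(x))|,\]
all other entries being $0$. Both have small support. Moreover $e'_ne_n$ is the identity, and $e_ne'_n$ is the average of the $n!$ symmetries. So $e_n$ is an equaliser of the symmetries, and remains one after tensoring with any object. In a symmetric monoidal closed category with countable biproducts and such equalisers, their biproduct is the free commutative comonoid \cite[Section II]{lmmp}, \cite{mtt}. This construction is the same in all three categories. The promotion of an element $x$ has components $e'_n\circ x^{\otimes n}$, so it is monotone.
\end{proof}

In particular, the Kleisli category of ``$!$'' is cartesian closed. It also has fixed points. Indeed, the denotations of $\lambda f.\,f^n(0)$ form an increasing sequence of vectors. Their supremum is Borel with small support, and it is the least fixed point operator of $\Mat$.

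\begin{fact}
Morphisms from $\emb D$ to $\emb E$ in $\Rand$ correspond bijectively to $s$-finite kernels from $D$ to $E$, that is, to countable sums of sub-probability kernels.
\end{fact}
\begin{proof}
Send $t$ to $\kappa(d,U)=\int\sum_{e\in U}t_\omega(d,e)\,d\omega$. By Fact~\ref{fact:ln}, the random matrices are exactly the maps of the form
\[t_\omega(d,-)=\sum_nw_n(\omega,d)\,\delta_{g_n(\omega,d)},\]
with $g_n$ and $w_n\leq1$ Borel. Each summand gives a sub-probability kernel, and every sub-probability kernel arises in this way by the randomisation lemma \cite{kallenberg}. A test is a Borel function supported on $a\times E$ with $a$ countable, so two random matrices are equivalent exactly when they give the same kernel.
\end{proof}

\section{A statistical language}

The language is a simply typed call-by-name $\lambda$-calculus with types $A,B:=\tR\mid A\to B$. We let $\denot\tR=\emb\R$ and $\denot{A\to B}={!\denot A}\multimap\denot B$, and we often write $A$ for $\denot A$.

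A point of $A=A_1\to\ldots\to A_n\to\tR$ is a tuple $(m_1,\ldots,m_n,r)$, with $m_i\in\M(|A_i|)$ and $r\in\R$. The cosmall sets of $A$ are the analytic subsets of the sets
\begin{equation}\label{eq:cosmall}
\M(a_1)\times\ldots\times\M(a_n)\times\R\qquad(a_i\text{ small in }A_i).
\end{equation}
As usual, we read a vector $t$ of $A$ as the formal power series
\[t\,z_1\ldots z_n=\sum t(m_1,\ldots,m_n,r)\,z_1^{m_1}\cdots z_n^{m_n}\,\delta_r\]
in the indeterminates $z_i(\alpha)$, where $z^m=\prod_\alpha z(\alpha)^{m(\alpha)}$. Application is substitution. Equations between open terms are to be read as equations between formal series.

The constants are the fixed point operators $\kw{fix}_A$, a constant $\kw{sample}:\tR$ that denotes $(\delta_\omega)_\omega$, a \emph{primitive} for each Borel map $f:\R^n\to\R$, and the five further operators below. Here $x,x_i:\tR$, $g:\tR\to\tR$, $F:(\tR\to\tR)\to\tR$, $z:A$ and $G:A\to\tR$. We fix a Borel bijection $\code{-,-}:\R^2\to\R$, and write $[\alpha^n]$ for the multiset of $n$ copies of $\alpha$.
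\begin{align*}
f\,x_1\ldots x_n&=\textstyle\sum_{\vec r}\,x_1(r_1)\cdots x_n(r_n)\,\delta_{f(\vec r)}\\
\kw{if}x\,x_1\,x_2&=\textstyle\sum_{r\neq0}x(r)\,x_1+x(0)\,x_2\\
\kw{score}x&=\textstyle\sum_r|r|\,x(r)\,\delta_0\\
\kw{let}x\,g&=\textstyle\sum_rx(r)\,(g\,\delta_r)\\
\kw{once}F&=\textstyle\sum_{y,r}F([([y],0)],r)\,\delta_{\code{y,r}}\\
\kw{share}_Az\,G&=\textstyle\sum_{\alpha,r}\sum_{n\geq1}z(\alpha)\,G([\alpha^n],r)\,\delta_r
\end{align*}

Without the last two, this is statistical PCF; $\kw{let}$ is the $\operatorname{eval}$ construction of \cite{geoffroy}. The program $\kw{once}F$ passes to $F$ a function that stores its argument in a local cell and returns $0$. If the cell is written exactly once, the program returns its contents together with the result of $F$, and otherwise it fails. The program $\kw{share}z\,G$ runs $z$ a single time on behalf of all the uses that $G$ makes of its argument. It fails unless there is at least one use and all uses consist of the same interaction. If $G\,0=0$, then
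\begin{equation}\label{eq:share}
\kw{share}z\,G=\textstyle\sum_\alpha z(\alpha)\,(G\,\delta_\alpha),
\end{equation}
so $\kw{share}$ extends $\kw{let}$ from data to all types.

\begin{fact}
The series above are vectors.
\end{fact}
\begin{proof}
They are Borel, so we check that their supports meet the sets \eqref{eq:cosmall} countably. This is clear for the first three. For $\kw{let}$ and $\kw{share}$, the point of the second argument lies in the countable set $a_2\cap(\M(a_1)\times\R)$. For $\kw{let}$, $a_1$ is countable as well. For $\kw{share}$, this point determines $\alpha$, since $n\geq1$. For $\kw{once}$, the set $b=\{([y],0);\ y\in\R\}$ is small in $\tR\to\tR$, so $a_1\cap(\M(b)\times\R)$ is countable.
\end{proof}

Each closed term $M:A$ therefore denotes an element $\denot M$ of $A$. When $A=\tR$, this is an $s$-finite measure, and its total mass is what we observe. Section~\ref{sec:run} gives a way to compute it.

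\section{Causal networks}

A point of a web is a finite tree of real numbers. We will show that a small set can be cut into countably many pieces, on each of which these numbers depend on one another in a way that can be scheduled.

\begin{definition}
A \emph{shape} $s$ of type $A_1\to\ldots\to A_n\to\tR$ is a finite tree in which each child $c$ of the root has an index $i(c)\leq n$ and is itself the root of a shape of type $A_{i(c)}$. We identify $s$ with its set of nodes, and write $A_p$ for the type of the node $p$.

A labelling $x\in\R^s$ determines a point $[x]_p\in|A_p|$ for each node $p$. Its $i$-th multiset consists of the $[x]_c$ for the children $c$ of $p$ with $i(c)=i$, and its last component is $x_p$. We write $[x]$ for the point at the root.
\end{definition}

Every point is obtained in this way, and two labelled shapes give the same point if and only if they are isomorphic. In particular, $x\mapsto[x]$ is Borel and finite-to-one. There are countably many shapes up to isomorphism.

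\begin{definition}
Let $K\subseteq s$, thought of as the set of nodes whose label is known. Relative to $K$, a node is
\begin{itemize}
\item \emph{done} if it and all its descendants are in $K$,
\item \emph{waiting} if one of its children is active,
\item \emph{active} otherwise.
\end{itemize}
\end{definition}

For example, take a functional that calls a function on $x$, receives $y$, and returns $r$. Its shape is a path with root $r$, middle node $y$ and leaf $x$. The root is active for $K=\emptyset$, waiting for $K=\{x\}$, and active again for $K=\{x,y\}$. The three statuses correspond to equality, strict coherence and strict incoherence \cite{girard} of two labellings that agree exactly on $K$.

\begin{lemma}\label{lem:status}
Let $\sigma\subseteq\R^s$ be a sunflower with kernel $K$. The set $[\sigma]_p=\{[x]_p;\ x\in\sigma\}$ is a singleton if $p$ is done, uncountable and small if $p$ is waiting, and uncountable and cosmall if $p$ is active.
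\end{lemma}
\begin{proof}
The first case is clear. In the others, some coordinate at or below $p$ is injective on $\sigma$, so $x\mapsto[x]_p$ is finite-to-one on $\sigma$. We use induction on the height of $p$.

If $p$ is active, then $[\sigma]_c$ is small for every child $c$, so $[\sigma]_p$ lies in a set of the form \eqref{eq:cosmall}.

If $p$ is waiting, let $c$ be an active child. If $[x]_p$ belongs to the set \eqref{eq:cosmall}, then $[x]_c$ belongs to the countable set $a_{i(c)}\cap[\sigma]_c$. This holds for only countably many $x\in\sigma$. Hence $[\sigma]_p$ is small.
\end{proof}

\begin{definition}
A \emph{network} $N$ of type $A$ consists of
\begin{itemize}
\item a shape $s$ of type $A$ and a finite set $V\supseteq s$ of variables,
\item finitely many \emph{rules} $x_v:=g(\omega,x_U)$, with $v\in V$, $U\subseteq V$ and $g$ Borel,
\item a Borel \emph{weight} $w:[0,1]\times\R^V\to[0,\infty)$.
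\end{itemize}
A \emph{solution} for the seed $\omega$ is an $x\in\R^V$ that satisfies all the rules, read as equations. We let $N_\omega=\sum_xw(\omega,x)\,\delta_{[x_s]}$, where $x$ ranges over these solutions.

A set $K\subseteq V$ is \emph{closed} if $U\subseteq K$ implies $v\in K$ for each rule. The network is \emph{causal} if, for every closed $K\neq V$, the root is waiting relative to $K\cap s$.
\end{definition}

So whenever a causal network has not finished and can compute nothing more, it is the turn of one of its arguments. Closure operators play a similar role in concurrent games \cite{am}. A variable may have several rules: the first to fire sets it, and the others act as tests.

\begin{theorem}\label{thm:structure}
A map $t:[0,1]\times|A|\to[0,\infty]$ is a random vector if and only if there are countably many causal networks $N^j$ such that $t_\omega=\sum_jN^j_\omega$ for all $\omega$. They can be chosen with $V=s$.
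\end{theorem}
\begin{proof}
Let $t$ be a random vector. It suffices to treat its restriction to the points of one shape $s$. Let
\[E=\{(\omega,x)\in[0,1]\times\R^s;\ t_\omega([x])>0\}.\]
Let $J\subseteq s$ be such that the root is active relative to $J$. By Lemma~\ref{lem:status}, no section $E_\omega$ contains a sunflower with kernel $J$. We can therefore apply Lemma~\ref{lem:uniform}, with $Z=[0,1]\times\R^J$ and with $s\setminus J$ as the set of coordinates. It gives a countable Borel partition of $E$, each part of which satisfies a rule $x_v:=g(\omega,x_J)$ with $v\notin J$.

Take a common refinement of these partitions over the finitely many such $J$. Each part $S$ comes with one rule for each $J$. We give it the weight
\[w(\omega,x)=\mathbf 1_S(\omega,x)\,\frac{t_\omega([x])}{|\{x'\in\R^s;\ [x']=[x]\}|},\]
split into countably many finite weights if necessary. These networks add up to the restriction of $t$. Relative to a closed set $K\neq s$, the root is not done. It is not active either, since the rule for $J=K$ would lead out of $K$. So the networks are causal.

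Conversely, let $N$ be causal. The only closed set containing $s$ is $V$, so a solution is determined by $\omega$ and $x_s$. Hence $N$ is Borel, by Fact~\ref{fact:ln}. Suppose that, for some $\omega$, uncountably many solutions have their point in a cosmall set $b$. By Lemma~\ref{lem:cores}, they include a sunflower. Its kernel is closed, because rules are functional equations, so the root is waiting. The restriction of this sunflower to $s$ is a sunflower, whose image is an uncountable small subset of $b$ by Lemma~\ref{lem:status}. This is impossible. So $N$ is a random vector, and so is any countable sum of causal networks.
\end{proof}

\section{Definability}

We now turn networks into programs. The difficulty is that a network may react to its arguments in any order, and may carry information between unrelated scopes. The program will use $\kw{share}$ to fix one interaction with each argument. It will then probe these interactions repeatedly, learning one more real number each time, and use $\kw{once}$ to export what it has learnt.

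\subsection{Defining single points}

\begin{notation}
We write $\letin xMN$ for $\kw{let}M\,(\lambda x.N)$, and $M;N$ when $x$ is unused. We let $\kw{fail}=\kw{score}0$, which denotes $0$, and
\[M+N=\bigl(\kw{score}2;\ \kw{if}\,(\kw{sample}<1/2)\,M\,N\bigr).\]
These constructions and $\kw{if}$ extend pointwise to all result types.

Variables bound by $\kw{let}$ receive vectors $\delta_r$, so we treat them as real numbers. We code finite tuples $x$ of reals by single reals $\code x$, and we write Borel expressions in such variables freely, using primitives of arity at most two. We write $\kw{assert}\varphi$ for the score of the indicator of a Borel condition $\varphi$.
\end{notation}

The operation $+$ denotes the class of a non-random vector, namely addition. Call a term \emph{seedless} if $\kw{sample}$ occurs in it only through $+$. By Proposition~\ref{prop:model}, a seedless term denotes the class of a vector that can be computed with formal series in $\Mat$. Until Theorem~\ref{thm:main}, all our terms are seedless, we count $+$ as a constant, and we identify terms with these series.

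For $M:\tR$ and variables $k_1,\ldots,k_l:\tR\to\tR$, let
\[\kw{log}_{\vec k}M=\kw{once}(\lambda k_1.\ldots\kw{once}(\lambda k_l.\,M)\ldots).\]
Its value at $\code{y_1,\ldots,y_l,r}$ is the coefficient of the monomial $\prod_jk_j([y_j],0)$ in $M(r)$, viewed as a series in the $k_j$. The statement ``$k\,y;$'' multiplies by $\|k\,y\|=\sum_{n,r}k([y^n],r)$. This is a linear form in the indeterminates of $k$. In it, $k([y'],0)$ has coefficient $1$ if $y'=y$, and $0$ otherwise.

Let $p$ be a node of a shape, and let $c$ range over its children. For points $\alpha_c\in|A_c|$, we write $(\vec\alpha,r)$ for the point of $A_p$ formed from the $\alpha_c$ and $r$. Let $\mu(\vec\alpha)$ be the number of permutations of the children that preserve both $i(c)$ and $\alpha_c$. For a labelling $x$, let $\mu_p(x)=\mu(([x]_c)_c)$.

\begin{lemma}\label{lem:app}
There is a term $\kw{app}_p(h,\vec a):\tR$, with $h:A_p$ and $a_c:A_c$, such that
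\[\kw{app}_p(h,\vec a)=\sum_{\vec\alpha,r}\mu(\vec\alpha)\,h(\vec\alpha,r)\prod_ca_c(\alpha_c)\ \delta_r.\]
\end{lemma}
\begin{proof}
Take a fresh $k_c$ for each child, and let $b_i=\sum_{i(c)=i}(k_c\,0;a_c)$, an empty sum being $\kw{fail}$. The term is
\[\letin{\code{\vec y,r}}{\kw{log}_{\vec k}(h\,b_1\ldots b_n)}r.\]
It extracts the coefficient of $\prod_c\varepsilon_c$ from $h$ applied to the sums $\sum_{i(c)=i}\varepsilon_ca_c$. Only the points of the form $(\vec\alpha,r)$ contribute. When the corresponding monomial is expanded, each product $\prod_c\varepsilon_ca_c(\alpha_c)$ occurs $\mu(\vec\alpha)$ times.
\end{proof}

The next construction is analogous to the definition of points in the resource calculus with tests \cite{bcem}.

\begin{lemma}\label{lem:point}
There are terms, depending only on the labels of $x$ at and below $p$, such that
\[\kw{point}_p(x)=\delta_{[x]_p},\qquad\kw{coef}_p(x,h)=h([x]_p)\,\delta_0.\]
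\end{lemma}
\begin{proof}
We use induction on the height of $p$. Let $c_1,\ldots,c_l$ be its children. The term $\kw{point}_p(x)$ is
\[\lambda\vec z.\ \kw{coef}_{c_1}(x,z_{i(c_1)});\ldots;\kw{coef}_{c_l}(x,z_{i(c_l)});\ x_p.\]
Its body is the monomial $\prod_cz_{i(c)}([x]_c)\,\delta_{x_p}$, as required. The term $\kw{coef}_p(x,h)$ is
\begin{align*}
&\letin r{\kw{app}_p(h,(\kw{point}_c(x))_c)}\\
&\kw{assert}(r=x_p);\ \kw{score}(1/\mu_p(x)).\qedhere
\end{align*}
\end{proof}

\subsection{Defining a network}

Logically, $\kw{share}$ is a contraction rule on arbitrary formulas. The following induction was suggested by the completeness of multiplicative logic with contraction and mix for a three-valued semantics \cite{avron}.

\begin{proposition}\label{prop:network}
Let $N$ be a causal network of type $A=A_1\to\ldots\to A_n\to\tR$ with $V=s$. There is a closed seedless term $T:\tR\to A$ such that $T\,\delta_\omega=N_\omega$ for all $\omega\in[0,1]$. It uses $\kw{share}$ only at the types $A_i$, and the types of its subterms belong to a finite set that depends only on $A$.
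\end{proposition}
\begin{proof}
We treat $\omega$ as a real parameter. Let $C$ be the set of children of the root, and take a variable $h_c:A_c$ for each $c\in C$. We will evaluate our terms only when each $h_c$ is either $0$ or of the form $\delta_\alpha$. For such values, and for $J\subseteq s$ and $\xi\in\R^J$, let $\Sol(\xi)$ be the set of solutions $x$ for $\omega$ such that $x_J=\xi$ and $h_c([x]_c)=1$ for all $c\in C$. By downward induction on $J$, we construct a term such that
\begin{equation}\label{eq:find}
\kw{find}_J(\xi)=\sum_{x\in\Sol(\xi)}\delta_{\code x}.
\end{equation}

If $J=s$, the term asserts that $\xi$ is a solution, runs $\kw{coef}_c(\xi,h_c)$ for each $c\in C$, and returns $\code\xi$.

If $J$ is not closed, choose a rule $x_v:=g(\omega,x_U)$ with $U\subseteq J$ and $v\notin J$. Every solution satisfies it, so we can take $\kw{find}_{J\cup\{v\}}(\xi,g(\omega,\xi_U))$.

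Now let $J\neq s$ be closed, and take all statuses relative to $J$. We construct a term $\kw{ask}_p$ of type $\tR$ for each active node $p$, and a term $\kw{serve}_p$ of type $A_p$ for each waiting node $p$, such that
\begin{align}
\kw{ask}_p(\xi,h)&=\sum_{x\in\Sol(\xi)}h([x]_p)\,\delta_{\code x},\label{eq:ask}\\
\kw{serve}_p(\xi,k)&=\sum_{x\in\Sol(\xi)}\|k\,\code x\|\,\delta_{[x]_p}.\label{eq:serve}
\end{align}
These are identities of formal series in the fresh variables $h:A_p$ and $k:\tR\to\tR$. They are enough: by causality the root has an active child $c$, and $\kw{ask}_c(\xi,h_c)$ satisfies \eqref{eq:find}. We proceed by induction on the height of $p$, in three cases.

\emph{The node $p$ is waiting.} Let $d$ be an active child, and let $c_1,\ldots,c_l$ be the other children. We define $\kw{serve}_p(\xi,k)$ as
\begin{align*}
\lambda\vec z.\ &\letin{\code x}{\kw{ask}_d(\xi,z_{i(d)})}\\
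&\kw{coef}_{c_1}(x,z_{i(c_1)});\ldots;\kw{coef}_{c_l}(x,z_{i(c_l)});\\
&k\,\code x;\ x_p.
\end{align*}
By \eqref{eq:ask} and Lemma~\ref{lem:point}, its body is the sum over $x\in\Sol(\xi)$ of $\|k\,\code x\|\prod_cz_{i(c)}([x]_c)\,\delta_{x_p}$, the product being over all the children. This is \eqref{eq:serve}.

\emph{The node $p$ is active, and all its children are done.} Then $p\notin J$. We define $\kw{ask}_p(\xi,h)$ as
\begin{align*}
&\letin r{\kw{app}_p(h,(\kw{point}_c(\xi))_c)}\\
&\kw{score}(1/\mu_p(\xi));\ \kw{find}_{J\cup\{p\}}(\xi,r).
\end{align*}
By Lemma~\ref{lem:app} and the outer induction hypothesis, this equals $\sum_r\sum_{x\in\Sol(\xi,r)}h([x]_p)\,\delta_{\code x}$, which is \eqref{eq:ask}.

\emph{The node $p$ is active, and its set $W$ of waiting children is not empty.} The other children are done. Let $a_c=\kw{serve}_c(\xi,k_c)$ with a fresh $k_c$ for $c\in W$, and let $a_c=\kw{point}_c(\xi)$ for $c\notin W$. Consider
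\[L=\kw{log}_{(k_c)_{c\in W}}\kw{app}_p(h,\vec a).\]
By \eqref{eq:serve} and Lemma~\ref{lem:app}, the value of $L$ at $\code{(\code{x^c})_{c\in W},r}$ is $0$ unless all the $x^c$ are in $\Sol(\xi)$. In that case it is $\mu(\vec\alpha)\,h(\vec\alpha,r)$, where $\alpha_c=[x^c]_c$ for $c\in W$ and $\alpha_c=[\xi]_c$ otherwise. The term $\kw{ask}_p(\xi,h)$ runs $L$, asserts that all the $x^c$ are equal to the same $x$ and that $r=x_p$, scores $1/\mu_p(x)$, and returns $\code x$. The assertions give $(\vec\alpha,r)=[x]_p$, so \eqref{eq:ask} holds.

This completes both inductions. Let
\[B=\bigl(\letin{\code x}{\kw{find}_\emptyset}\kw{score}w(\omega,x);\ x_{\mathrm{root}}\bigr).\]
Writing $C=\{c_1,\ldots,c_l\}$, we define $T$ as
\begin{align*}
\lambda o\,\vec z.\ \letin\omega o{}&\kw{share}z_{i(c_1)}\,(\lambda h_{c_1}.\ \ldots\\
&\kw{share}z_{i(c_l)}\,(\lambda h_{c_l}.\,B)\ldots).
\end{align*}
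By \eqref{eq:find}, $B$ vanishes when one of the $h_c$ is $0$, so \eqref{eq:share} applies at each level. Each solution $x$ contributes for exactly one choice of the $h_c$, namely $h_c=\delta_{[x]_c}$. Hence
\[T\,\delta_\omega\,\vec z=\sum_xw(\omega,x)\prod_{c\in C}z_{i(c)}([x]_c)\ \delta_{x_{\mathrm{root}}},\]
where $x$ ranges over all solutions. This is $N_\omega$.

Every subterm has a type that is a subexpression of $\tR\to A$ or of the type of a constant we used. Since our primitives have arity at most two, these types form a finite set that depends only on $A$.
\end{proof}

\subsection{Defining all elements}

It remains to add up countably many different terms. We use an interpreter, in the manner of the enumerators of \cite{lp}.

\begin{lemma}\label{lem:enum}
Let $(T_n)_{n\in\N}$ be closed seedless terms of type $B$, whose subterms have only finitely many types altogether. Then $\sum_nT_n$ is the denotation of a seedless term, which uses no new instance of $\kw{share}$.
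\end{lemma}
\begin{proof}
Let $C_1,\ldots,C_l$ be these types. Number all the variables and all the subterms of the $T_n$ by integers. Apart from primitives, only finitely many constants occur. The primitives that occur have bounded arity, and those of one arity can be merged into one Borel map with an additional integer argument. By simultaneous recursion, we define for each of these types $C$ a term
\[E_C:\tR\to(\tR\to C_1)\to\ldots\to(\tR\to C_l)\to C.\]
The term $E_C\,j\,\vec\rho$ determines the form of subterm number $j$ by finitely many Borel tests on $j$, and returns
\begin{itemize}
\item $\rho_C\,v$, for the variable number $v$;
\item the constant itself, for a constant, primitives being obtained from the merged ones;
\item $(E\,j'\,\vec\rho)(E\,j''\,\vec\rho)$, for the application of $j'$ to $j''$;
\item $\lambda y.\,E\,j'\,\vec\rho\,'$, for the abstraction of the variable $v$ in $j'$, where $\vec\rho\,'$ is $\vec\rho$ modified by a conditional so as to return $y$ at $v$.
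\end{itemize}
By induction on subterms, $E_C\,j\,\vec\rho$ denotes the same series as subterm $j$ with each free variable $v$ of type $C'$ replaced by $\rho_{C'}\,v$. Let $j(n)$ be the number of $T_n$. The term
\[\kw{fix}\bigl(\lambda G\,n.\ E_B\,j(n)\kw{fail}\ldots\kw{fail}+G(\kw{succ}n)\bigr)\,0\]
denotes the supremum of the partial sums of $\sum_nT_n$.
\end{proof}

\begin{theorem}[Definability]\label{thm:main}
For every type $A$, every element of $\denot A$ is the denotation of a closed term.
\end{theorem}
\begin{proof}
Let $t$ be a random vector. By Theorem~\ref{thm:structure}, Proposition~\ref{prop:network} and Lemma~\ref{lem:enum}, there is a seedless term $T:\tR\to A$ such that $T\,\delta_\omega=t_\omega$ for all $\omega\in[0,1]$. The term $\letin\omega{\kw{sample}}T\,\omega$ denotes the class of $t$.
\end{proof}

\begin{corollary}[Full abstraction]\label{cor:fa}
Let $M,N:A$ be closed terms. Then $\denot M\preceq\denot N$ if and only if, for every closed $C:A\to\tR$, the mass of $C\,M$ is at most that of $C\,N$. In particular, $\denot M=\denot N$ if and only if no context distinguishes $M$ from $N$.
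\end{corollary}
\begin{proof}
One direction is monotonicity. For the other, let $y$ be a test on $A$. The series $z\mapsto(z\cdot y)\,\delta_0$ is a vector of $A\to\tR$, so it is denoted by a term $C$. The mass of $C\,M$ is $\int\denot M_\omega\cdot y\,d\omega$.
\end{proof}

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
For every Borel map $t:|A|\to[0,\infty)$, exactly one of the following holds:
\begin{itemize}
\item $t$ is the series of a closed seedless term;
\item there is a closed seedless term $C:A\to\tR$ such that $C\,t$, computed in $\Mat$, is the counting measure $\sum_{r\in\R}\delta_r$.
\end{itemize}
\end{corollary}
\begin{proof}
If the support of $t$ is small, the proof of Theorem~\ref{thm:main} gives the first case, with the term $T\,0$. Otherwise, the support meets a cosmall set uncountably. By Lemma~\ref{lem:cover}, it then contains an uncountable cosmall Borel set $b$. Choose a Borel bijection $e:b\to\R$. The series
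\[z\mapsto\sum_{\alpha\in b}\frac{z(\alpha)}{t(\alpha)}\,\delta_{e(\alpha)}\]
is a vector, so it is the series of a seedless term $C$, and the second case holds. The cases are exclusive, since vectors of $\tR$ have countable support.
\end{proof}

The counting measure and the uniform measure violate Fubini's theorem on the diagonal. So no further Borel matrix can be added to the language, with this meaning, while independent computations still commute.

\section{A universal type}

Let $H=\tR\to(\tR\to\tR)\to\tR$ and $U=H\to\tR$. The third-order type $U$ contains all the others, and in fact all the types of linear logic.

\begin{theorem}\label{thm:universal}
Every space built from $\emb\R$ and the tensor unit by duality, tensor products, countable sums and ``$!$'' is a retract of $\denot U$ in $\Cnt$.
\end{theorem}
\begin{proof}
Call $X$ \emph{tame} if its web is a countable disjoint union of Borel \emph{cells} with the following property. Each cell is identified with a Borel subset of some $\R^V$, and has a family $\mathcal W$ of proper subsets of $V$, such that a sunflower in the cell is small if its kernel is in $\mathcal W$, and cosmall otherwise.

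The two base spaces are tame, and duals and sums of tame spaces are tame. Each projection of a sunflower in a product of two cells is either a singleton, or an injective image that is a sunflower. If both projections are small, so is the sunflower. Otherwise it projects injectively onto a cosmall set, and so it is cosmall. Thus tensor products are tame. Symmetric powers are tame by Fact~\ref{fact:connectives}, if we identify multisets with increasing tuples. So it suffices to treat a tame space $X$.

Let $x$ be a point of the $n$-th cell. We define $e(x)\in|U|$ by the following labelled shape. The root has label $\code{n,x}$, and has a child $c_J$ with label $\code x$ for each $J\in\mathcal W$. The children of $c_J$ are
\begin{itemize}
\item a leaf of type $\tR$, with label $\code{x_J}$;
\item for each $v\in V\setminus J$, a node of type $\tR\to\tR$ with label $\code x$, whose only child has label $x_v$.
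\end{itemize}
The map $e$ is Borel and injective.

When $x$ ranges over a sunflower with kernel $K$, these labellings form a sunflower. The leaf child of $c_J$ is active if and only if $J\not\subseteq K$. The child for $v$ is active if and only if $v\in K$. So $c_J$ is active if and only if $J=K$, and the root is waiting if and only if $K\in\mathcal W$. By Lemma~\ref{lem:status}, $e$ sends small sunflowers to small sets, and cosmall sunflowers to cosmall sets.

Suppose that $e$ sends uncountably many points of a small set into a cosmall set. By Lemma~\ref{lem:cores}, these points include a sunflower in some cell. Its image is uncountable, small and cosmall, which is impossible. The same argument applies with ``small'' and ``cosmall'' exchanged. So the graph of $e$ and its transpose define matrices $X\to U$ and $U\to X$, whose composite is the identity of $X$.
\end{proof}

\begin{corollary}\label{cor:three}
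Theorem~\ref{thm:main} and Corollary~\ref{cor:fa} hold with $\kw{share}$ restricted to the three types $H$, $U$ and $U\to U$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:network}, these instances suffice to define all the elements of $U$, of $(U\to U)\to U$ and of $U\to U\to U$. So $U\to U$ is a definable retract of $U$. So is $\tR$, through constant functions. By induction, every type is then a definable retract of $U$, and each of its elements is the image of a definable element of $U$ under a definable map.
\end{proof}

\section{Running programs}\label{sec:run}

Theorem~\ref{thm:structure} produces arbitrary Borel rules. For a program, the networks can instead be read off the syntax, much as discrete programs are compiled to Bayesian networks in \cite{fpv}. This gives an operational meaning to the whole language.

Call the nodes of odd depth of a network its \emph{inputs}, the root having depth $0$. A network is \emph{directed} if no input has a rule and every other variable has exactly one.

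\begin{proposition}\label{prop:compile}
Every term denotes a countable sum of causal networks of the following kind. Each rule copies a variable, draws a sample, or applies a primitive of the term, the pairing or the constant $0$. Each weight is a product of factors $|x_v|$ and of a factor that depends only on which variables are equal to one another or to $0$. For a term without $\kw{share}$ and $\kw{fix}$, the networks are directed.
\end{proposition}
\begin{proof}
We use induction on terms, treating the free variables as additional arguments.

\emph{Variables.} For each shape $s$ of the type of the variable, attach a copy of $s$ below the root of $s$. Each node has a twin, and we add the rule that copies the twin of odd depth to the twin of even depth. The weight is the inverse of the number of labellings of $s$ that give the same point.

Fix a closed set, disregard the new edge, and order the statuses by active $<$ done $<$ waiting. We claim that the status of the even twin is at least that of the odd twin. By induction on height, the reverse inequality holds between their respective children. So if the odd twin has an active child, the even twin has one too. If the odd twin is done, then the even twin is known and its children are done or active, so it is done or waiting. This proves the claim. At the top, it shows that the root has an active child unless everything is known.

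\emph{Constants other than $\kw{share}$ and $\kw{fix}$.} Their defining series describe directed networks. For primitives, $\kw{if}$, $\kw{score}$ and $\kw{sample}$, a proper closed set misses a leaf child of the root, which is active. For $\kw{let}$, either the first argument is unknown, or it has been copied and the node of $g$ is active. For $\kw{once}$, the node labelled $0$ is in every closed set, and the node of $F$ is active until both $y$ and $r$ are known.

\emph{The constants $\kw{share}$ and $\kw{fix}$.} Their series are invariant under all permutations of $\R$. So, on each shape, the coefficient depends only on which labels are equal. For each such pattern with non-zero coefficient, take all the rules $x_v:=x_{v'}$ between nodes of the same class, with a weight that enforces the pattern and gives the right coefficient. An infinite coefficient is split into countably many finite ones.

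A closed set $K\neq s$ is a union of classes. Label the $j$-th class by $j$ if it is in $K$, and by $j+u$ otherwise. As $u$ ranges over $(0,1)$, we obtain a sunflower with kernel $K$, whose image lies in the support and is therefore small. By Lemma~\ref{lem:status}, the root is waiting.

\emph{Applications $M\,N$.} Choose a network of $M$, and let $c_1,\ldots,c_l$ be the children of its root that stand for the argument. For each $j$, choose a network $N_j$ of $N$, with an independent seed. Detach from its root the children that stand for free variables, and choose an isomorphism between the rest of its shape and the subtree at $c_j$. Glue the networks along these isomorphisms. The new shape is that of $M$, with the subtrees at the $c_j$ removed and the detached children attached to the root.

The weight is the product of the weights, divided for each $j$ by the number of automorphisms of the labelled subtree at $c_j$. Summing over all choices gives $\denot{M\,N}$, since this number is also the number of isomorphisms between two labelled shapes that represent that point. A glued variable is an input on exactly one side, so gluing preserves directedness.

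Let $K\neq V$ be closed. If a detached child is active, the new root is waiting. Otherwise, by causality of $N_j$, either $c_j$ is waiting or all the variables of $N_j$ are in $K$. In particular, no $c_j$ is active. Moreover $K$ misses a variable of the network of $M$, for otherwise all the $c_j$ would be done and we would have $K=V$. So the root of that network has an active child, and this child belongs to the new shape.
\end{proof}

For a closed term of type $\tR$, the shape is a single node, which is never waiting. So the only closed set is $V$, and the rules can be fired one after another, starting from nothing. Each network is then a first-order straight-line program, in which the remaining rules are equality tests. To run the term, we choose a network at random, divide its weight by the probability of that choice, and execute it.

\begin{proposition}\label{prop:needed}
Let $h:\tR\to\tR$ and $F:(\tR\to\tR)\to(\tR\to\tR)\to\tR$. No term without $\kw{share}$ has the same denotation as
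\[\lambda h\,F.\ \kw{share}h\,(\lambda h'.\,F\,h'\,h').\]
\end{proposition}
\begin{proof}
For reals $a,b$, let $\beta=([a],b)$. The term has a non-zero coefficient at $([\beta],[([\beta],[\beta],0)],0)$. Name the nodes of this shape as follows. The call to $h$ has result $y_0$ and argument $x_0$. The call to $F$ has result $r$ and two children, with results $y_1,y_2$ and arguments $x_1,x_2$. The inputs are $y_0,r,x_1,x_2$.

Suppose that a term without $\kw{share}$ has this denotation. Replace $\kw{fix}$ by its finite iterates, and apply monotone convergence, Proposition~\ref{prop:compile} and Fubini's theorem. We obtain a directed causal network and a seed for which the set of pairs $(a,b)$ that come from solutions has positive planar measure. This set contains two pairs that differ only in $a$, and two that differ only in $b$.

When all inputs are known, no input is active, by induction on height. So the closure of the set of inputs is $V$. Since rules are unique, each variable $v$ has a least set $D(v)$ of inputs whose closure contains it, and its value is a function of these inputs. By the choice of the pairs above, $D(x_0)$ contains $x_1$ or $x_2$, say $x_1$, and $D(y_2)$ contains $y_0$.

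The closure of $\{x_2\}$ therefore contains neither $x_0$ nor $y_2$, and both these nodes are active relative to it. So both children of the root are waiting, and the root is active. This contradicts causality.
\end{proof}

\section{Comparison with convex quasi-Borel spaces}

We consider the toy language of \cite[Section X]{geoffroy}, restricted to the types $\tR$ and $A\to B$. It is a sublanguage of ours, since its random primitives can be expressed with $\kw{sample}$.

The two models give the same measure to each of its closed terms of type $\tR$. Indeed, if $\kw{fix}$ is replaced by its finite iterates, such a term normalises to a first-order program, which has its usual meaning in both models. In both, the original term denotes the supremum of these approximations, by monotone convergence in $\Rand$ and by \cite[Section IX]{geoffroy} for convex QBSs.

Let $\Lambda$ be the set of all $u\in\R^\N$ with $\sup_n|u_n|/(n+1)<\infty$, identified with $\R$ by a Borel bijection. It carries the law $\gamma$ of a sequence of independent standard Gaussian variables. For $u\in\Lambda$, let $f_u(x)=\sum_nu_nx^n/n!$. Define a term of type $((\tR\to\tR)\to\tR)\to\tR$ by
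\[M=\lambda k.\ \letin u\gamma\kw{if}\,\bigl(k\,(\lambda x.f_u(x))=u\bigr)\ 0\ \Omega,\]
where $\Omega$ is a divergent term.

\begin{theorem}\label{thm:qbs}
The term $M$ denotes $0$ in $\Rand$, so no context distinguishes it from $\lambda k.\Omega$, even with $\kw{score}$, $\kw{once}$ and $\kw{share}$. It does not denote $0$ in convex QBSs. Hence convex QBSs are not fully abstract for this language.
\end{theorem}
\begin{proof}
\emph{In $\Rand$.} Take $u$ as the seed. The vector $\denot M_u$ is supported on the points $([\alpha],0)$ where
\[\alpha=([([x_1],y_1),\ldots,([x_n],y_n)],u),\qquad y_j=f_u(x_j).\]
Given a test, the points $\alpha$ such that $([\alpha],0)$ is in its support form a small Borel set. By Theorem~\ref{thm:structure}, this set is covered by the solutions of countably many causal networks, with a fixed seed. It suffices to show that each of them almost surely has no solution of the above form.

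Let $I\subseteq\{1,\ldots,n\}$, and let $K$ be the closure of the nodes $x_j,y_j$ for $j\in I$. By causality, either $K$ is everything, or $x_j\in K$ and $y_j\notin K$ for some $j$. So $K$ contains some $x_j$ with $j\notin I$ if there is such a $j$, and it contains the root otherwise. After renumbering, all solutions therefore satisfy Borel equations
\[x_j=g_j(y_1,\ldots,y_{j-1}),\qquad u=g(y_1,\ldots,y_n).\]
Define random variables $Y_j=f_u(g_j(Y_1,\ldots,Y_{j-1}))$. Each is a linear functional of $u$, with square-summable coefficients determined by the earlier ones. By induction on $j$, the conditional law of $u$ given $Y_1,\ldots,Y_j$ is a Gaussian law whose covariance is an orthogonal projection of $\ell^2$ of corank at most $j$. Such a law has no atoms. So $u=g(Y_1,\ldots,Y_n)$ has probability $0$.

\emph{In convex QBSs.} We use the definitions of \cite[Section IV]{geoffroy}. The elements of $\emb\R\multimap\emb\R$ are the sub-probability kernels. Its tests are the countable sums of integrals of evaluations $\kappa\mapsto\eta\,\kappa(\nu)$ that are bounded by $1$. A measurable map of two kernels is bilinear if each test on its result, together with either argument, measurably determines a test on the other argument.

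For kernels $\kappa,\kappa'$, let
\begin{align*}
m_\kappa(u)&=\int_0^1\kappa(x,\{f_u(x)\})\,dx,\\
\Phi(\kappa,\kappa')&=\sum_{u\in\Lambda}m_\kappa(u)\,m_{\kappa'}(u)\,\delta_u.
\end{align*}
Two distinct entire functions agree at only finitely many points of $[0,1]$, so $\sum_um_\kappa(u)\leq1$. Along a measurable family of kernels $\kappa'$, the value $m_{\kappa'}(u)$ is jointly Borel. By Fact~\ref{fact:ln}, its support can be listed without repetition by partial Borel maps $u_p$ of the parameter. In particular, $\Phi$ is a measurable map to sub-probability measures.

For a test $\eta:\R\to[0,1]$, we have
\[\eta\,\Phi(\kappa,\kappa')=\sum_p\eta(u_p)\,m_{\kappa'}(u_p)\int_0^1\kappa(x,\{f_{u_p}(x)\})\,dx.\]
As a function of $\kappa$, this is a countable sum of integrals of evaluations, given measurably in terms of $\eta$ and $\kappa'$. By symmetry, $\Phi$ is bilinear.

The map that sends an analytic function $g$ to the kernel $\kappa_g(x,-)=g(\delta_x)$ is linear, since it is precomposition with the copying map $\emb\R\multimap{!\emb\R}$. By contraction and dereliction, $k(g)=\Phi(\kappa_g,\kappa_g)$ is analytic. If $g$ is the denotation of $\lambda x.f_u(x)$, then $m_{\kappa_g}$ is the indicator of $\{u\}$, so $k(g)=\delta_u$. Therefore $\denot M(k)=\delta_0\neq0$.
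\end{proof}

\section{Conclusion}

Asking that products of Borel matrices involve only countable sums, and then adding a random seed, gives a model of linear logic that extends $s$-finite kernels. At every simple type, its elements are the countable sums of causal networks, and they are exactly the denotations of programs.

Several questions remain. The first is to find an equally simple description of the programs without scoring, where normalisation imposes constraints that a condition on supports cannot see. The second is suggested by Proposition~\ref{prop:needed}: is there a static condition that isolates the directed networks, and so gives definability without $\kw{share}$? Theorem~\ref{thm:universal} suggests that recursive types and call-by-value can be treated inside $U$, although we have not done so. Finally, our proof of Theorem~\ref{thm:structure} produces arbitrary Borel rules, and it would be useful to know what remains of it when the primitives are required to be computable.

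\begin{thebibliography}{99}

\bibitem{kozen} D.~Kozen, ``Semantics of probabilistic programs,'' \emph{J. Comput. Syst. Sci.}, vol.~22, no.~3, 1981.

\bibitem{staton} S.~Staton, ``Commutative semantics for probabilistic programming,'' in \emph{ESOP}, 2017.

\bibitem{pcoh} V.~Danos and T.~Ehrhard, ``Probabilistic coherence spaces as a model of higher-order probabilistic computation,'' \emph{Inf. Comput.}, vol.~209, no.~6, 2011.

\bibitem{lmmp} J.~Laird, G.~Manzonetto, G.~McCusker, and M.~Pagani, ``Weighted relational models of typed lambda-calculi,'' in \emph{LICS}, 2013.

\bibitem{ept-fa} T.~Ehrhard, M.~Pagani, and C.~Tasson, ``Full abstraction for probabilistic PCF,'' \emph{J. ACM}, vol.~65, no.~4, 2018.

\bibitem{qbs} C.~Heunen, O.~Kammar, S.~Staton, and H.~Yang, ``A convenient category for higher-order probability theory,'' in \emph{LICS}, 2017.

\bibitem{wqbs} M.~V\'ak\'ar, O.~Kammar, and S.~Staton, ``A domain theory for statistical probabilistic programming,'' in \emph{POPL}, 2019.

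\bibitem{cones} T.~Ehrhard, M.~Pagani, and C.~Tasson, ``Measurable cones and stable, measurable functions,'' in \emph{POPL}, 2018.

\bibitem{dk} F.~Dahlqvist and D.~Kozen, ``Semantics of higher-order probabilistic programs with conditioning,'' in \emph{POPL}, 2020.

\bibitem{geoffroy} G.~Geoffroy, ``Extensional denotational semantics of higher-order probabilistic programs, beyond the discrete case,'' arXiv:2104.06016, 2021.

\bibitem{icones} T.~Ehrhard and G.~Geoffroy, ``Integration in cones,'' \emph{Log. Methods Comput. Sci.}, vol.~21, no.~1, 2025.

\bibitem{crubille} R.~Crubill\'e, ``Interpreting De Finetti's theorem in the category of integrable cones (long version),'' arXiv:2605.15402, 2026.

\bibitem{hamano} M.~Hamano, ``A linear exponential comonad in s-finite transition kernels and probabilistic coherent spaces,'' arXiv:1909.07589, 2019.

\bibitem{pw} H.~Paquet and G.~Winskel, ``Continuous probability distributions in concurrent games,'' in \emph{MFPS}, 2018.

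\bibitem{paquet} H.~Paquet, ``Probabilistic concurrent game semantics,'' University of Cambridge, Tech. Rep. UCAM-CL-TR-950, 2020.

\bibitem{ov} C.-H.~L. Ong and M.~V\'ak\'ar, ``S-finite kernels and game semantics for probabilistic programming,'' in \emph{Workshop on Probabilistic Programming Semantics}, 2018.

\bibitem{ehr-seq} T.~Ehrhard, ``Projecting sequential algorithms on strongly stable functions,'' \emph{Ann. Pure Appl. Logic}, vol.~77, 1996.

\bibitem{plotkin} G.~D. Plotkin, ``LCF considered as a programming language,'' \emph{Theor. Comput. Sci.}, vol.~5, 1977.

\bibitem{longley} J.~Longley, ``The sequentially realizable functionals,'' \emph{Ann. Pure Appl. Logic}, vol.~117, 2002.

\bibitem{kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{furedi} Z.~F\"uredi, ``On finite set-systems whose every intersection is a kernel of a star,'' \emph{Discrete Math.}, vol.~47, 1983.

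\bibitem{drm} N.~de~Rancourt and B.~D. Miller, ``The Feldman--Moore, Glimm--Effros, and Lusin--Novikov theorems over quotients,'' arXiv:2105.05374, 2021.

\bibitem{finiteness} T.~Ehrhard, ``Finiteness spaces,'' \emph{Math. Struct. Comput. Sci.}, vol.~15, no.~4, 2005.

\bibitem{mtt} P.-A. Melli\`es, N.~Tabareau, and C.~Tasson, ``An explicit formula for the free exponential modality of linear logic,'' in \emph{ICALP}, 2009.

\bibitem{kallenberg} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd~ed. Springer, 2002.

\bibitem{girard} J.-Y. Girard, ``Linear logic,'' \emph{Theor. Comput. Sci.}, vol.~50, 1987.

\bibitem{am} S.~Abramsky and P.-A. Melli\`es, ``Concurrent games and full completeness,'' in \emph{LICS}, 1999.

\bibitem{bcem} A.~Bucciarelli, A.~Carraro, T.~Ehrhard, and G.~Manzonetto, ``Full abstraction for the resource lambda calculus with tests, through Taylor expansion,'' \emph{Log. Methods Comput. Sci.}, vol.~8, no.~4, 2012.

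\bibitem{avron} A.~Avron, ``A constructive analysis of RM,'' \emph{J. Symb. Logic}, vol.~52, no.~4, 1987.

\bibitem{lp} J.~Longley and G.~D. Plotkin, ``Logical full abstraction and PCF,'' in \emph{Tbilisi Symposium on Logic, Language and Computation}. CSLI, 1997.

\bibitem{fpv} C.~Faggian, D.~Pautasso, and G.~Vanoni, ``Higher order Bayesian networks, exactly,'' in \emph{POPL}, 2024.

\end{thebibliography}

\end{document}
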